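\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pw}{\mathbb{P}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qed}{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\LARGE Two-dimensional Gibbsian point processes\\[2mm]
break only a finite group of spin-symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study marked Gibbsian point processes in the plane whose pair potential is
merely measurable and may have hard cores of any shape. Suppose that the
spin-dependent part of the potential, averaged over the spins, is dominated by
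the step density of a recurrent random walk. We show that the group of all
spin-symmetries then acts on the tempered Gibbs measures through a finite
quotient. No topology on the spin space or on the group is assumed. The
Mermin-Wagner theorem for connected groups is a special case. Every finite
quotient can be broken, and for regularly decaying couplings recurrence is
necessary. In the proof we observe the process through a weak noise and
exchange two conditionally independent copies along percolation clusters.
\end{abstract}

\section{Introduction}

Whether the equilibrium states of a planar particle system share the
spin-symmetries of its interaction depends on the symmetry group. Finite groups
can be broken, as H.-O.~Georgii and O.~H\"aggstr\"om showed for continuum Potts
models \cite{GH}. The conservation of connected Lie groups goes back to
N.~D.~Mermin and H.~Wagner \cite{MW}. For smooth lattice interactions it was
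proved by R.~L.~Dobrushin and S.~B.~Shlosman \cite{DS} and by C.-E.~Pfister
\cite{P}, and C.~A.~Bonato, J.~F.~Perez and A.~Klein \cite{BPK} related the
admissible decay of the couplings to the recurrence of a random walk. Smooth
continuum systems are treated in \cite{FP,G99}. D.~Ioffe, S.~Shlosman and
Y.~Velenik \cite{ISV} proved the lattice theorem for continuous interactions
with recurrent couplings. T.~Richthammer \cite{Ri05} obtained a version for
point processes. It covers compact connected Lie groups and potentials
$U=JV+K$, where $J$ and $K$ depend on the positions, $J$ satisfies a second
moment condition, and $V$ is a continuous function on a compact spin space. In
his thesis \cite{Ri06} he also admits discontinuities, singularities and hard
cores; see \cite{Ri09} for the parallel result on translations. As far as we
know this is the strongest result for point processes. It still needs an
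approximation of the potential by smooth ones, and a second moment.

We will improve the theorem of \cite{Ri05} in three respects. The potential
only has to be measurable. The second moment condition is replaced by
recurrence. Most importantly, the group is arbitrary: we show that a subgroup
of finite index in the full group of spin-symmetries is always conserved. Thus
the dividing line is not between continuous and discrete groups. A group can be
broken in some model of our class if and only if it has a nontrivial finite
quotient.

Instead of smoothing the potential we will smooth the measure, by applying small
independent transformations to the spins. Given the result, the original spins
turn out to be weakly dependent. We prove this by exchanging two copies along
clusters, a device that goes back to \cite{SW}; see also \cite{vdB,Sh}. The
clusters are controlled by Ruelle's bound and path counting, as in \cite{Ri05}.
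A long-range part of the potential is removed by a Gaussian observation, which
is the Hubbard-Stratonovich transformation in the Bayesian form of \cite{EM}.
The reduction to compact groups rests on the fact that the symmetry group of a
measurable kernel is essentially compact \cite{VH,LS}.

Section 2 states the results and section 3 fixes the setting. Section 4 treats
compact groups, using lemmas that are proved in section 5. The general case
follows in section 6, and section 7 deals with the sharpness of the result.

\section{The Result}

Let the spin space $(S,\mathcal S,\lambda)$ be any probability space, and let
$\|\cdot\|$ be the maximum norm on $\R^2$. Two particles $(x,\sigma)$ and
$(y,\tilde\sigma)$ have energy $U_{x-y}(\sigma,\tilde\sigma)\in\,]-\infty,\infty]$,
where $U$ is jointly measurable and
$U_x(\sigma,\tilde\sigma)=U_{-x}(\tilde\sigma,\sigma)$. A \emph{spin-symmetry}
is a bimeasurable bijection $g$ of $S$ that preserves $\lambda$ and satisfies
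$U_x(g\sigma,g\tilde\sigma)=U_x(\sigma,\tilde\sigma)$. The spin-symmetries form
a group $\Gamma$, which acts on configurations by transforming every spin.

Throughout, $\psi$ denotes a bounded integrable function on $\R^2$ that
decreases with $\|x\|$. The potential is \emph{lower regular} if
$U_x\ge-\psi(x)$ for some such $\psi$. This is equivalent to the definition in
\cite{Ru,Ri05}. An even integrable function $J:\R^2\to\R_+$ is called
\emph{recurrent} if
\begin{equation}\label{rec}
\int_{|p|\le1}\frac{dp}{\omega(p)}=\infty,\qquad\text{where}\quad
\omega(p):=|p|^2+\int J(x)(1-\cos p\cdot x)\,dx,
\end{equation}
and \emph{transient} otherwise. For $J\ne0$ this is the Chung-Fuchs criterion
for the random walk with step density proportional to $J$. It holds if $J$ has
a second moment, and also if $J(x)=O(\|x\|^{-4}\log\log\|x\|)$.

For a kernel $k\ge0$ let $\|k\|_\op$ be its norm as an operator between
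$L^2$-spaces. We call $U$ \emph{recurrent} if there are a recurrent $J$ and an
even measurable $K:\R^2\to\,]-\infty,\infty]$ such that $W_x:=U_x-K(x)$
satisfies one of the following conditions. Here and below $\infty-\infty:=0$.
\begin{itemize}
\item[(R1)] $\|1\wedge|W_x|\,\|_\op\le J(x)$ for almost all $x$, and $|K|\le\psi$.
\item[(R2)] $\|1\wedge W_x^2\|_\op\le J(x)^2$ for almost all $x$.
\end{itemize}
Neither condition restricts $U_x$ for $x$ in a bounded set. In (R1) the kernel
$1\wedge|W_x|$ is comparable to the modulus of the Mayer function
$e^{-W_x}-1$. If $\Gamma$ is transitive on $S$, its operator norm is just its
integral over both spins. So (R1) admits integrable singularities in the spins
and thin hard cores at all distances. Condition (R2) asks more of $W$, but
nothing of $K$.

\begin{theorem}\label{main}
Let $U$ be lower regular and recurrent, and either superstable or nonnegative.
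For every activity $z>0$ there is a normal subgroup $\Gamma_0$ of finite index
in $\Gamma$ such that every tempered Gibbs measure is $\Gamma_0$-invariant.
Moreover, $\Gamma_0$ is open in the weak operator topology that $\Gamma$ carries
through its action on $L^2(\lambda)$.
\end{theorem}

So every Gibbs measure has a finite orbit. A group acting by spin-symmetries is
conserved if it has no proper subgroup of finite index. This applies to all
connected Lie groups, divisible groups and infinite simple groups, without any
continuity of the action. A connected topological group is conserved whenever
it acts continuously on $L^2(\lambda)$. The theorem of \cite{Ri05} is a special
case, since its potentials satisfy (R2).

Neither the conclusion nor the recurrence condition can be improved in general.

\begin{theorem}\label{sharp}
(a) Let $H$ be a proper subgroup of finite index in a group $G$. There is a
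model as in Theorem \ref{main} on which $G$ acts by spin-symmetries and in which
every $g\notin H$ is broken.

(b) Let $J$ be a bounded, integrable, decreasing function of $\|x\|$ with
$J(2x)\ge cJ(x)>0$ for some $c>0$. Let $S=\R/2\pi\Z$ and
$U_x(\sigma,\tilde\sigma)=K(x)-\beta J(x)\cos(\sigma-\tilde\sigma)$, where
$K(x)=\infty$ for $\|x\|<\frac14$ and $K(x)=0$ otherwise. There are $\beta,z>0$
with a tempered Gibbs measure that is not rotation invariant if and only if $J$
is transient. In that case some Gibbs measure has an infinite orbit.
\end{theorem}

Two restrictions remain. We prove the converse (b) only for couplings with the
stated regularity. We also do not know whether the bound on $K$ in (R1) can be
dropped.

\section{The Setting}

\subsection{Configurations and Gibbs measures}

The \emph{cells} are the squares $r+[0,1[^2$ with $r\in\Z^2$, and
$\Lambda_L:=[-L,L[^2$ for integers $L\ge1$. A configuration is a set
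$Y=\{(x,\sigma_x):x\in X\}$ with $X\subset\R^2$ locally finite. We write
$X_\Lambda:=X\cap\Lambda$ and $xy:=\{x,y\}$, and $N_r$ for the number of
particles in the cell at $r$. A configuration is \emph{tempered} if
$\sup_LL^{-2}\sum_{r\in\Lambda_L}N_r^2<\infty$. The potential is
\emph{superstable} if the energy of every finite configuration is at least
$\sum_r(AN_r^2-BN_r)$, for constants $A>0$ and $B$.

A \emph{tempered Gibbs measure} is a probability measure $\mu$ on tempered
configurations with the following property. For every bounded $\Lambda$, given
the configuration outside $\Lambda$, the configuration inside has a density
proportional to
\[
\prod_{xy\subset X:\ xy\cap\Lambda\ne\emptyset}e^{-U_{x-y}(\sigma_x,\sigma_y)}
\]
with respect to the Poisson process of intensity $z\,dx\,\lambda(d\sigma)$. We
will use the Georgii-Nguyen-Zessin formula \cite{NZ}: for measurable $F\ge0$,
\begin{equation}\label{gnz}
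\E_\mu\sideset{}{^{\ne}}\sum_{\mathbf y\in Y^m}F(\mathbf y,Y)
=z^m\int(dx\,\lambda(d\sigma))^{\otimes m}(d\mathbf y)\;
\E_\mu\big[e^{-H(\mathbf y|Y)}F(\mathbf y,Y\cup\mathbf y)\big].
\end{equation}
The sum is over tuples of distinct particles, and $H(\mathbf y|Y)$ is the energy
of all pairs in $Y\cup\mathbf y$ that meet $\mathbf y$.

\subsection{The Ruelle bound}

Let $\G_\xi$ be the set of tempered Gibbs measures such that
\begin{equation}\label{ruelle}
\E_\mu\sideset{}{^{\ne}}\sum_{x_1,\dots,x_m\in X}f(x_1,\dots,x_m)
\le\xi^m\int f\,dx_1\cdots dx_m\qquad\text{for all $m$ and all $f\ge0$}.
\end{equation}
If $U$ is superstable and lower regular, there is a $\xi=\xi(U,z)$ such that
$\G_\xi$ contains all tempered Gibbs measures (\cite{Ru}; see also
\cite[section 3]{Ri09}). For $U\ge0$ this holds with $\xi=z$ by \eqref{gnz}.
Superstability is used for nothing else. Expanding the product, we obtain from
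\eqref{ruelle}
\begin{equation}\label{expm}
\E_\mu\prod_{x\in X}(1+f(x))\le\exp\Big(\xi\int f\,dx\Big)\qquad(f\ge0).
\end{equation}

\subsection{Recurrence}

Let $\chi:=1_{\{\|x\|\le1\}}$, $J_1:=J+\chi$ and
\[
\Dir(u):=\iint J_1(x-y)(u(x)-u(y))^2\,dx\,dy,\qquad
\Theta(R):=\int_{\|x\|\ge R}J_1(x)\,dx .
\]

\begin{lemma}\label{lrec}
Let $J$ be recurrent.

(a) For every $\ell$ there are measurable $u:\R^2\to[0,1]$ of bounded support
with $u=1$ on $\Lambda_\ell$ and $\Dir(u)$ arbitrarily small.

(b) There are arbitrarily large $R$ with $\Theta(R)\le R^{-3/2}$.
\end{lemma}

\section{The case of a compact group}

In this section $S$ is a Polish space and $G$ is a closed subgroup of a product
$\prod_{i\ge1}O(d_i)$ of orthogonal groups, acting continuously on $S$ by
spin-symmetries. Let $G_i$ be the image of $G$ in the product of the first $i$
factors, and let $G^{(i)}$ be the kernel of $G\to G_i$.

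\begin{theorem}\label{compact}
Let $U$ be lower regular and recurrent, and let $z,\xi>0$.

(a) There is an $i$ such that every $\mu\in\G_\xi$ is $G^{(i)}$-invariant.

(b) Every $\mu\in\G_\xi$ is invariant under every continuous one-parameter
subgroup of $G$.
\end{theorem}

\subsection{A noisy observation}

Fix $\mu\in\G_\xi$ and a square $\Lambda=\Lambda_L$. Let $T$ be either one of the
groups $G^{(i)}$, or the group $\R$ acting through a one-parameter subgroup. Let
$\rho$ be a probability measure on $T$, and let $0<\kappa\le1$. We perform the
following experiment.

\begin{enumerate}
\item Draw a configuration from $\mu$ and give its particles the status $n_x=1$.
In case (R1) add an independent Poisson process of intensity
$\kappa\,dx\,\lambda(d\sigma)$. Its particles are called \emph{ghosts} and have
status $n_x=0$. In case (R2) add nothing. Call the set of all positions $X$.
\item Apply one independent random element $s\in T$ to all spins. The law of $s$
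will be chosen later. Call the resulting spins $\sigma_x$.
\item Draw independent $\eta_x$, $x\in X$, with law $\rho$, and put
$\phi_x:=\eta_x\sigma_x$.
\item In case (R1), for each pair $e=xy\subset X$ put $K_e:=K(x-y)$ and choose,
by a fixed measurable rule, $v_{e,x},v_{e,y}\in\{\pm|K_e|^{1/2}\}$ with
$v_{e,x}v_{e,y}=-K_e$. Put $h_e:=v_{e,x}n_x+v_{e,y}n_y+\gamma_e$, with
independent standard normal $\gamma_e$.
\end{enumerate}
The \emph{observation} $\Ob$ consists of $X$, the $\phi_x$ with $x\in X_\Lambda$,
and in case (R1) the $h_e$. The variables $s$ and
$\alpha_x:=(n_x,\sigma_x,\eta_x)$ are hidden. The ghosts will keep the
conditional partition functions away from zero, and the $h_e$ will cancel $K$.

For $x\in X_\Lambda$ let $Q_x$ be the law of $(\eta^{-1}\phi_x,\eta)$, where
$\eta$ has law $\rho$. For $x\notin\Lambda$ let $Q_x:=\lambda\otimes\rho$. Put
$U^*:=W$ in case (R1) and $U^*:=U$ in case (R2), so that $U^*_x\ge-2\psi(x)$.
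We use the convention $0\cdot\infty:=0$ and write
\[
\Psi_x:=\sum_{y\in X\setminus\{x\}}\psi(x-y).
\]

\begin{lemma}\label{lpost}
There are $\Ob$-measurable $c_x>0$ with the following property. For every finite
$B\subset X$ selected by the positions, the conditional law of
$(\alpha_x)_{x\in B}$ given $\Ob$, $s$ and $(\alpha_x)_{x\notin B}$ is
\begin{equation}\label{post}
\frac1{Z_B}\prod_{xy\cap B\ne\emptyset}e^{-n_xn_yU^*_{x-y}(\sigma_x,\sigma_y)}
\prod_{x\in B}c_x^{\,n_x}\,Q_x(d\sigma_x,d\eta_x).
\end{equation}
In case (R2) we have $n_x=c_x=1$. In case (R1) the $n_x$ range over $\{0,1\}$,
we have $Z_B\ge1$, and
\begin{equation}\label{cx}
\E\Big[\prod_{x\in B}(1+c_x)\,\Big|\,X,s,\alpha\Big]
\le\prod_{x\in B}\frac{1+z}{\kappa}\,e^{3\Psi_x}.
\end{equation}
\end{lemma}

\subsection{Two copies and the bond process}

Let $(s',\alpha')$ be a copy of $(s,\alpha)$ that is conditionally independent
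of it given $\Ob$. For a pair $e=xy\subset X$ that meets $\Lambda$ put
\begin{align*}
w_e&:=\exp\big(-n_xn_yU^*_{x-y}(\sigma_x,\sigma_y)
-n'_xn'_yU^*_{x-y}(\sigma'_x,\sigma'_y)\big),\\
\tilde w_e&:=\exp\big(-n'_xn_yU^*_{x-y}(\sigma'_x,\sigma_y)
-n_xn'_yU^*_{x-y}(\sigma_x,\sigma'_y)\big).
\end{align*}
If $x$ and $y$ lie in the same cell, let $q_e:=1$. Otherwise let
$q_e:=(1-\tilde w_e/w_e)_+$, which is read as $0$ if $w_e=0$. Given both copies,
we declare these pairs \emph{open} independently with probabilities $q_e$. For
$A\subset X_\Lambda$ let $\Cl(A)$ be the union of the open clusters meeting $A$.
We write $\Lambda_\ell\leftrightarrow\Lambda^c$ for the event
$\Cl(X_{\Lambda_\ell})\not\subset\Lambda$.

\begin{lemma}\label{lswap}
Given $X$, let $A\subset B\subset X_\Lambda$. The joint law of the two copies,
restricted to the event $\{\Cl(A)=B\}$, is invariant under exchanging $\alpha_x$
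and $\alpha'_x$ for all $x\in B$.
\end{lemma}

For weak noise the clusters are small. If $T=\R$ we write $D_x:=\eta_x-\eta'_x$.

\begin{lemma}\label{lperc}
There is a $\kappa\in\,]0,1]$ with the following property. Consider any sequence
of noise laws $\rho$ whose images in $G$ converge weakly to the point mass at the
identity. For all but finitely many of them, for all $\mu\in\G_\xi$, all laws of
$s$ and all $L>\ell$ we have
\begin{equation}\label{out}
\Pw(\Lambda_\ell\leftrightarrow\Lambda^c)
\le C\ell^2\sum_{m\ge1}m2^{-m}\,\Theta\Big(\frac{L-\ell}m\Big).
\end{equation}
If $T=\R$ and $\rho$ is Gaussian, then also
\begin{equation}\label{dir}
\E\sum_{x\in X_\Lambda:\ \Cl(x)\subset\Lambda}\ \sum_{y\in\Cl(x)}
(u(x)-u(y))^2D_x^2\le C\,\Dir(u).
\end{equation}
The constant $C$ may depend on $\rho$, but not on $L$, $\ell$ or $u$.
\end{lemma}
From now on this $\kappa$ is fixed.

\subsection{Small subgroups: proof of Theorem \ref{compact}(a)}

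The Haar measures of the groups $G^{(i)}$ converge to the point mass at the
identity. So we can fix $i$ such that \eqref{out} holds for $T=G^{(i)}$ and its
Haar measure $\rho$. Let $g\in T$ be different from the identity. Toss a fair
coin $\vartheta=\pm1$, and let $s$ be the identity if $\vartheta=1$ and $s=g$
otherwise. The elements $\eta_xs$ are independent and Haar distributed whatever
the value of $s$. Hence $\E[\vartheta|\Ob]=0$.

Let $Y$ and $Y'$ be the configurations $\{(x,\sigma_x):n_x=1\}$ of the two
copies. Let $f$ be a bounded measurable function of the configuration in
$\Lambda_\ell$. By conditional independence,
\[
\E\big[(f(Y)-f(Y'))(\vartheta-\vartheta')\big]=2\E[f(Y)\vartheta]
=\mu(f)-\mu(f\circ g).
\]
On an event $\{\Cl(X_{\Lambda_\ell})=B\}$ with $B\subset\Lambda$, the exchange on
$B$ reverses the sign of the first factor and leaves the second unchanged. By
Lemma \ref{lswap} these events contribute nothing. Therefore
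\[
|\mu(f)-\mu(f\circ g)|\le4\|f\|_\infty\,\Pw(\Lambda_\ell\leftrightarrow\Lambda^c),
\]
which tends to $0$ as $L\to\infty$ by \eqref{out}. \qed

\subsection{One-parameter subgroups: proof of Theorem \ref{compact}(b)}

Let $(\tau_t)_{t\in\R}$ be the subgroup. Take $T=\R$ and $\rho=N(0,\delta^2)$,
with $\delta>0$ so small that Lemma \ref{lperc} applies, and let $s$ be standard
normal. For a function $u$ on $\R^2$ write
$u\cdot\eta:=\sum_{x\in X_\Lambda}u(x)\eta_x$, and put
\[
\zeta:=1\cdot\eta-\delta^2s .
\]
Condition on the outcome of steps 1 and 4. Then $\Ob$ is a function of the
variables $\eta_x+s$, $x\in X_\Lambda$. These and $\zeta$ are jointly Gaussian,
and $\zeta$ is uncorrelated with each of them. So
\begin{equation}\label{ward}
\E[\zeta|\Ob]=0 .
\end{equation}
This identity and the smallness of the clusters give the following estimate.

\begin{lemma}\label{lfish}
For every measurable $u:\R^2\to[0,1]$ of bounded support,
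\[
\liminf_{L\to\infty}\E\big[\E[u\cdot\eta\,|\,\Ob]^2\big]\le C\,\Dir(u),
\]
where $C$ does not depend on $u$.
\end{lemma}

Let $\varphi\ge0$ be a bounded continuous function on $\R^2\times S$ that
vanishes outside $\Lambda_\ell\times S$. Put
$f:=\exp(-\sum_{x\in X}\varphi(x,\phi_x))$, which is $\Ob$-measurable for
$L>\ell$. Let $u=1$ on $\Lambda_\ell$. Given $X$, the $\eta_x$ with
$x\notin\Lambda_\ell$ are centred and independent of $f$. With \eqref{ward} this
gives
\[
\delta^2\,\E[fs]=\E[f\;1\cdot\eta]=\E[f\;u\cdot\eta]
=\E\big[f\;\E[u\cdot\eta|\Ob]\big].
\]
The left side depends neither on $L$ nor on $u$. So $\E[fs]=0$ by the
Cauchy-Schwarz inequality and Lemmas \ref{lfish} and \ref{lrec}(a).

The function $F(t):=\E[f|s=t]$ is bounded and continuous. Applying the result to
$\varphi\circ\tau_{t_0}$ we get $\int F(t_0+t)\,te^{-t^2/2}dt=0$ for all $t_0$.
Thus the convolution of $F$ with the normal density is constant. The Fourier
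transform of this density has no zeros, so $F$ is constant by Wiener's theorem.
The ghosts contribute to $F(t)$ a positive factor that depends neither on $t$
nor on $\delta$. Dividing by it and letting $\delta\to0$, we see that the images
of $\mu$ under the $\tau_t$ all have the same Laplace functional. Hence they
coincide. \qed

\section{Proofs of the lemmas}

\subsection{Consequences of recurrence: Lemma \ref{lrec}}

(a) Choose $p_1>0$ such that $\cos p\cdot x\ge\frac23$ for $|p|\le p_1$ and
$x\in\Lambda_\ell$. For $0<p_0<p_1$ let
\[
I:=\int_{p_0\le|p|\le p_1}\frac{dp}{\omega(p)},\qquad
v(x):=\frac1I\int_{p_0\le|p|\le p_1}\frac{\cos p\cdot x}{\omega(p)}\,dp .
\]
Then $v\ge\frac23$ on $\Lambda_\ell$, and $v$ vanishes at infinity. As
$\int J_1(x)(1-\cos p\cdot x)dx\le C\omega(p)$, Plancherel's theorem gives
$\Dir(v)\le C/I$. By \eqref{rec}, $I\to\infty$ as $p_0\to0$. Now take
$u:=1\wedge(3v-1)_+$, for which $\Dir(u)\le9\Dir(v)$.

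(b) Suppose that $\Theta:=\Theta(R)>R^{-3/2}$ for all large $R$. For
$\frac1{2R}\le|p|\le\frac1R$ the number $4\omega(p)$ is at least the average of
$R^{-2}+\Theta(1-\cos p\cdot x)$ with respect to the probability density
$\Theta^{-1}J(x)1_{\{\|x\|\ge R\}}$. The mean of
$(R^{-2}+\Theta(1-\cos t))^{-1}$ over a period is at most $R\,\Theta^{-1/2}$. We
apply Jensen's inequality and then integrate first in the direction of $x$:
\[
\int_{\frac1{2R}\le|p|\le\frac1R}\frac{dp}{\omega(p)}
\le4\sup_{\|x\|\ge R}\int_{|p|\le\frac1R}
\frac{dp}{R^{-2}+\Theta(1-\cos p\cdot x)}
\le\frac{C}{R\,\Theta^{1/2}}\le CR^{-1/4}.
\]
Summing over dyadic $R$ contradicts \eqref{rec}. \qed

\subsection{The conditional distribution: Lemma \ref{lpost}}

Given $s$, the transformed measure $\mu$ is again a Gibbs measure. In case (R1)
its superposition with the ghosts is a Gibbs measure with marks $(n,\sigma)$,
activities $z$ and $\kappa$ for the two statuses, and potential $n_xn_yU$. So,
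given $X$, $s$ and the $\alpha_x$ with $x\notin B$, the variables in $B$ have a
law proportional to
\[
\prod_{xy\cap B\ne\emptyset}e^{-n_xn_yU_{x-y}(\sigma_x,\sigma_y)}
\prod_{x\in B}(z/\kappa)^{n_x}\lambda(d\sigma_x)\rho(d\eta_x).
\]
The map $(\sigma,\eta)\mapsto(\eta\sigma,\eta)$ preserves $\lambda\otimes\rho$.
Hence conditioning on the observed $\phi_x$ replaces $\lambda\otimes\rho$ by
$Q_x$. In case (R2) all $n_x$ equal $1$, and this proves the lemma.

In case (R1) we also have to condition on the $h_e$. Changing the statuses in
$B$ shifts their means by a square summable sequence, since
$\sum_{e\ni x}|K_e|\le\Psi_x<\infty$. The likelihood ratio with respect to
status $0$ on all of $B$ is
\[
\exp\Big(\sum_{xy\cap B\ne\emptyset}K_{xy}n_xn_y+\sum_{x\in B}n_xb_x\Big),
\qquad b_x:=\sum_{e\ni x}\Big(v_{e,x}h_e-\frac{|K_e|}2\Big).
\]
This turns $U$ into $W$ and gives \eqref{post} with $c_x:=(z/\kappa)e^{b_x}$. The
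term in which all of $B$ consists of ghosts shows that $Z_B\ge1$. Given $X$, $s$
and $\alpha$, for $B'\subset B$ the sum $\sum_{x\in B'}b_x$ is Gaussian. Its mean
and its variance are both at most $2\sum_{x\in B'}\Psi_x$. So the conditional
expectation of $\prod_{x\in B'}c_x$ is at most
$\prod_{x\in B'}(z/\kappa)e^{3\Psi_x}$. Summing over $B'$ gives \eqref{cx}. \qed

\subsection{Exchange along clusters: Lemma \ref{lswap}}

We may assume that no pair within a cell joins $B$ to its complement, as the
event is null otherwise. Condition on $\Ob$, $s$, $s'$ and both copies outside
$\Lambda$. By Lemma \ref{lpost} the two copies inside $\Lambda$ have a density
proportional to $\prod_ew_e$ with respect to a product measure that is symmetric
in $\alpha_x,\alpha'_x$ for every $x$. Infinite products here converge, in any
order, because $w_e,\tilde w_e\le e^{4\psi(x-y)}$ for $e=xy$.

Let $\partial B$ be the set of pairs with exactly one point in $B$. We multiply
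the density by the conditional probability of $\{\Cl(A)=B\}$ and use
$w_e(1-q_e)=w_e\wedge\tilde w_e$ for $e\in\partial B$. The result is
\[
P\big((q_e)_{e\subset B}\big)\prod_{e\in\partial B}(w_e\wedge\tilde w_e)
\prod_{e\notin\partial B}w_e,
\]
where $P$ is the probability that all of $B$ is joined to $A$ within $B$. The
exchange interchanges $w_e$ and $\tilde w_e$ for $e\in\partial B$. For all other
$e$ it fixes $w_e$, $\tilde w_e$ and $q_e$. So the expression is invariant. \qed

\subsection{Cluster bounds: Lemma \ref{lperc}}

Let $a:=1$ in case (R1) and $a:=2$ in case (R2). The constants $C_0,C_1$ below
depend only on $U$, $z$ and $\xi$, whereas $C$ may also depend on $\kappa$ and
$\rho$.

\medskip\noindent\emph{Single bonds.}
Let $e=xy$ join different cells. Let $U_1,\dots,U_4$ be the values of $U_{x-y}$
at $(\sigma_x,\sigma_y)$, $(\sigma'_x,\sigma'_y)$, $(\sigma'_x,\sigma_y)$ and
$(\sigma_x,\sigma'_y)$. If $e\subset\Lambda$, let $U_0$ be its value at
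$(\phi_x,\phi_y)$. Put $W_i:=U_i-K(x-y)$ and
\[
\bar\Delta_e:=\sum_{i=1}^41\wedge|W_i|,\qquad
\Delta_e:=\sum_{i=1}^41\wedge|U_i-U_0|,\qquad
I_e:=|n_x-n'_x|\,|n_y-n'_y| .
\]
We claim that
\begin{equation}\label{q}
q_e\le\bar\Delta_e,\qquad\text{and}\qquad
q_e\le\Delta_e+(1\wedge|W_0|)\,I_e\quad\text{if }e\subset\Lambda .
\end{equation}
If the values $U_i$ involved are finite, this follows from
$q_e\le1\wedge|\log(w_e/\tilde w_e)|$ and the identity
$n_xn_y+n'_xn'_y-n'_xn_y-n_xn'_y=(n_x-n'_x)(n_y-n'_y)$. Suppose one of them is
infinite and the right side is less than $1$. Then all of them are infinite and
$I_e=0$. So $w_e=0$ or $w_e=\tilde w_e=1$, and $q_e=0$.

For given positions let $\Pw_0$ be the following reference law. The sites are
independent, $(\sigma_x,\eta_x)$ has law $\lambda\otimes\rho$, and given this
pair, $(\sigma'_x,\eta'_x)$ has law $Q_x$. Under $\Pw_0$ each of $\sigma_x$,
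$\sigma'_x$ and $\phi_x$ has law $\lambda$. We regard functions of two sites as
kernels between the single-site $L^2$-spaces. Conditional expectations are
contractions, so $\|(1\wedge|W_i|)^a\|_\op\le J(x-y)^a$ for $0\le i\le4$. Also
$\Delta_e\le\bar\Delta_e+4(1\wedge|W_0|)$. Together with the Hilbert-Schmidt
bound this gives
\begin{equation}\label{norms}
\|\bar\Delta_e^a\|_\op^{1/a}\le4J(x-y),\qquad
\|\Delta_e^a\|_\op^{1/a}\le j(x-y):=8J(x-y)\wedge(\E_0\Delta_e^4)^{1/4}.
\end{equation}
The group $G\times G$ acts strongly continuously on
$L^1(\lambda\otimes\lambda)$, because bounded continuous functions are dense. We
apply this to $\arctan U_{x-y}$ and to the indicator of $\{U_{x-y}=\infty\}$. It
follows that $\Delta_e\to0$ in $\Pw_0$-probability along our sequence of noise
laws. By dominated convergence,
\begin{equation}\label{jsmall}
\int j(x)\,dx\to0 .
\end{equation}

\medskip\noindent\emph{Paths.}
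A \emph{path} is a tuple $\mathbf x=(x_0,\dots,x_m)$ of distinct points, $m\ge1$,
such that $x_0,\dots,x_{m-1}\in\Lambda$, and $x_i,x_{i'}$ lie in different cells
whenever $|i-i'|\ge2$. Pairs within a cell of $\Lambda$ are always open.
Therefore shortest open connections inside $\Lambda$, or from $\Lambda_\ell$ to
$\Lambda^c$, are paths.

A path has at most two points in each cell. So $\sum_i\psi(x_i-y)\le A$ for all
$y$, where $A$ depends only on $\psi$. In particular
$e^{6\sum_i\psi(x_i-y)}-1\le6e^{6A}\sum_i\psi(x_i-y)$. The process $X$ satisfies
\eqref{ruelle} and \eqref{expm} with $\xi+1$ in place of $\xi$. Hence, for a
fixed path,
\begin{equation}\label{psi}
\E\exp\Big(6\sum_{i=0}^m\Psi_{x_i}\Big)\le C_0^{m+1},
\qquad\text{with $\Psi$ computed in }X\cup\mathbf x .
\end{equation}

Given the two copies, a path is open with probability $\prod_eq_e$. We bound this
by \eqref{q} and expand the product. Each step inside $\Lambda$ then gets a type:
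\begin{itemize}
\item type 0, with factor $1$, if it stays in one cell;
\item type 1, with factor $\Delta_e$;
\item type 2, with factor $(1\wedge|W_0|)I_e$.
\end{itemize}
A last step leaving $\Lambda$ has factor $\bar\Delta_e$. Fix the types, and let
$m_0,m_1,m_2$ count them. Let $\Xi$ be $1$, or $D_{x_0}^2$ in the Gaussian case.
Write the product of $\Xi$ and all factors as $FI$, where $I$ is the product of
the $I_e$ over the steps of type 2. Note that $F$ is symmetric in the two copies.
We claim that for every $f\ge0$ supported on paths compatible with these types,
\begin{equation}\label{key}
\E\sum_{\mathbf x\in X^{m+1}}f(\mathbf x)FI
\le C\,C_1^m\,\kappa^{m_2/2-2m_1}\int f(\mathbf x)\,(\E_0F^a)^{1/a}\,d\mathbf x .
\end{equation}

\medskip\noindent\emph{Proof of \eqref{key} in case (R1).}
If $I=1$, at least $m_2$ points of the path are ghosts in one copy or the other.
By symmetry, at the cost of a factor $2$, we may replace $I$ by the indicator
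that the first copy has at least $m_2/2$ ghosts on the path.

Let $B$ consist of $x_0$, the endpoints of the steps of type 1, and the endpoints
of a step leaving $\Lambda$. Then $|B|\le2m_1+3$, and $F$ depends on the second
copy only through $(\sigma'_x,\eta'_x)_{x\in B}$. Given $\Ob$ and the first copy,
these variables have a density at most $\prod_{x\in B}(1+c_x)e^{2\Psi_x}$ with
respect to $\prod_{x\in B}Q_x$. This follows from \eqref{post} and $Z_B\ge1$. We
integrate them out and then average over the $h_e$ using \eqref{cx}. This
replaces $F$ by at most
\[
\Big(\frac{1+z}\kappa\Big)^{2m_1+3}e^{5\sum_i\Psi_{x_i}}\int F\prod_{x\in B}dQ_x .
\]
Only the first copy is left, and we apply \eqref{gnz} to the superposition. The
Boltzmann factor is at most $\exp\sum_i\Psi_{x_i}$. The product of the
activities, summed over the allowed statuses, is at most
$(1+z)^{m+1}\kappa^{m_2/2}$. The spins and the noise now integrate to $\E_0F$,
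and \eqref{psi} gives \eqref{key}.

\medskip\noindent\emph{Proof of \eqref{key} in case (R2).}
Here $I=0$ unless $m_2=0$. Let $B$ be the set of all points of the path, let $o$
be the family of the observed $\phi_x$ with $x\in B$, and put
$\bar h:=\exp\sum_i\Psi_{x_i}$. Condition on $\Ob$, $s$, $s'$ and both copies
outside $B$. By \eqref{post} the two copies on $B$ have a density at most
$\bar h^2/(Z_BZ'_B)$ with respect to $\Pw_0(\,\cdot\,|o)$, where $Z'_B$ belongs
to the second copy. By the Cauchy-Schwarz inequality the conditional expectation
of $F$ is at most
\[
\frac{\bar h}{(Z_BZ'_B)^{1/2}}\,\E_0[F^2|o]^{1/2}
\le\frac{\bar h}2\Big(\frac1{Z_B}+\frac1{Z'_B}\Big)\E_0[F^2|o]^{1/2}.
\]
By symmetry the left side of \eqref{key} is at most
$\E\sum_{\mathbf x}f\,\bar h\,Z_B^{-1}\,\E_0[F^2|o]^{1/2}$. We apply \eqref{gnz}
and integrate first over $\prod_{x\in B}Q_x$, keeping $o$ fixed. The Boltzmann
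factor integrates to $Z_B$, which cancels the denominator. By \eqref{psi} and
Jensen's inequality we get the bound
$(zC_0)^{m+1}\int f\,(\E_0F^2)^{1/2}d\mathbf x$. This implies \eqref{key}, as
$\kappa\le1$.

\medskip\noindent\emph{Summation over the types.}
The expectation $\E_0F^a$ is the scalar product of $\Xi^a$ with a product of
integral operators applied to the constant $1$. By \eqref{norms},
$(\E_0F^a)^{1/a}$ is therefore at most $C$ times a product over the steps. A step
of type 0, 1 or 2 contributes $\chi$, $j$ or $J$ respectively, and a step leaving
$\Lambda$ contributes $4J$. No two consecutive steps of a path have type 0, so
$m_0\le m_1+m_2+1$. Hence we may multiply the bound by
$\epsilon^{m_0-m_1-m_2-1}\ge1$ for any $\epsilon\in\,]0,1]$. We then sum
\eqref{key} over the types and get, for $f\ge0$ supported on paths in $\Lambda$,
\begin{gather}
\E\sum_{\mathbf x\text{ open}}f(\mathbf x)\,\Xi
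\le C\int f(\mathbf x)\prod_{i=1}^mk(x_i-x_{i-1})\,d\mathbf x,\label{paths}\\
k:=C_1\big(\epsilon\chi+\epsilon^{-1}\kappa^{1/2}J+\epsilon^{-1}\kappa^{-2}j\big).
\notag
\end{gather}
For paths leaving $\Lambda$ the same holds with $J$ as the last factor. We first
choose $\epsilon$, then $\kappa$, and then use \eqref{jsmall}, so that
$\int k\le\frac12$ for all but finitely many $\rho$. Note that $k\le CJ_1$.

A path of $m$ steps from $\Lambda_\ell$ to $\Lambda^c$ has a step of length at
least $(L-\ell)/m$. Summing \eqref{paths} over $m$ and over the choice of this
step gives \eqref{out}. For \eqref{dir} we use
\[
(u(x_0)-u(x_m))^2\le m\sum_{i=1}^m(u(x_{i-1})-u(x_i))^2
\]
and integrate out the other steps. This gives the bound
$C\sum_mm^22^{-m}\Dir(u)$. \qed

\subsection{The conditional mean of the noise: Lemma \ref{lfish}}

Let $M:=\E[u\cdot\eta|\Ob]$, and let $\zeta'$ be the variable $\zeta$ of the
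second copy. Conditional independence and \eqref{ward} give
\begin{align*}
\E[(u\cdot D)^2]&=2\delta^2\,\E\sum_{x\in X_\Lambda}u(x)^2-2\E[M^2],\\
\E[(u^2\cdot D)(\zeta-\zeta')]&=2\E[(u^2\cdot\eta)\zeta]
=2\delta^2\,\E\sum_{x\in X_\Lambda}u(x)^2 .
\end{align*}
Subtracting, we get
\begin{equation}\label{M}
2\E[M^2]=\E\sum_{x\in X_\Lambda}u(x)D_xR_x,\qquad
R_x:=\sum_{y\in X_\Lambda}(u(x)-u(y))D_y-\delta^2u(x)(s-s').
\end{equation}

First consider the points $x$ with $\Cl(x)\subset\Lambda$. The exchange on
$\Cl(x)$ reverses the sign of $D_x$. It fixes $s-s'$ and every $D_y$ with
$y\notin\Cl(x)$. By Lemma \ref{lswap} only the terms with $y\in\Cl(x)$ remain.
After symmetrising in $x$ and $y$ they contribute
\[
\frac12\,\E\sum_{x:\ \Cl(x)\subset\Lambda}\ \sum_{y\in\Cl(x)}
(u(x)-u(y))^2D_xD_y\le C\,\Dir(u).
\]
Here we have used $2D_xD_y\le D_x^2+D_y^2$ and \eqref{dir}.

Let $u$ be supported in $\Lambda_\ell$. The other points contribute only on the
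event $\Lambda_\ell\leftrightarrow\Lambda^c$. We have
$|R_x|\le|1\cdot D|+|u\cdot D|+\delta^2|s-s'|$. Given $X$, each of $\eta$ and
$\eta'$ is an independent centred Gaussian family, and
$\E|X_\Lambda|^5\le CL^{10}$ by \eqref{ruelle}. So this bound for $|R_x|$ has
$L^{10}$-norm at most $CL$. The $L^{10}$-norm of $\sum_xu(x)|D_x|$ is bounded
uniformly in $L$. By H\"older's inequality the contribution of these points to
\eqref{M} is at most
\begin{equation}\label{bdry}
C_\ell\,L\;\Pw(\Lambda_\ell\leftrightarrow\Lambda^c)^{4/5}.
\end{equation}
Take $R$ as in Lemma \ref{lrec}(b) and $L:=\ell+\lceil R^{9/8}\rceil$. In
\eqref{out} the terms with $m\le R^{1/8}$ sum to $O(R^{-3/2})$, and the rest
decays faster than any power of $R$. So the probability in \eqref{bdry} is
$O(L^{-4/3})$, and \eqref{bdry} is $O(L^{-1/15})$ along this sequence. \qed

\section{Proof of Theorem \ref{main}}

Let $S$ again be an arbitrary probability space, and fix $\xi$ such that $\G_\xi$
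contains all tempered Gibbs measures. We will pass to a quotient of $S$ to which
Theorem \ref{compact} applies.

\medskip\noindent\emph{The compact group.}
For each rectangle $Q\subset\R^2$ with rational corners let $T_Q$ be the
Hilbert-Schmidt operator on the real space $L^2(\lambda)$ with kernel
$\int_Q\arctan U_x\,dx$. Consider the eigenspaces of all $T_QT_Q^*$ and
$T_Q^*T_Q$ for nonzero eigenvalues. They are finite-dimensional and invariant
under composition with every $g\in\Gamma$. List them as $E_1,E_2,\dots$,
repeating the space of constants if the list is finite. Choose an orthonormal
basis in each $E_i$. Evaluating all basis functions defines a measurable map
\[
\pi:S\to\hat S:=\prod_i\R^{d_i},\qquad d_i:=\dim E_i .
\]
For each $g\in\Gamma$ there is a unique $\varrho(g)\in\prod_iO(d_i)$ with
$\pi\circ g=\varrho(g)\pi$ almost everywhere. The map $\varrho$ is a
homomorphism. It is continuous for the weak operator topology, as its entries are
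matrix coefficients. Let $G$ be the closure of $\varrho(\Gamma)$. It acts
continuously on the Polish space $\hat S$ and preserves
$\hat\lambda:=\lambda\circ\pi^{-1}$.

\medskip\noindent\emph{The potential.}
By the singular value decomposition, the kernel of $T_Q$ is almost everywhere a
function of $(\pi\sigma,\pi\tilde\sigma)$. Let $k_x(\pi\sigma,\pi\tilde\sigma)$
be the conditional expectation of $\arctan U_x(\sigma,\tilde\sigma)$ given
$(x,\pi\sigma,\pi\tilde\sigma)$. The two functions have the same integral over
every $Q$, so they agree almost everywhere. We choose a symmetric Borel version
of $k$ with values in $[-\arctan\psi(x),\frac\pi2]$.

The function $k$ is almost everywhere invariant under each element of
$\varrho(\Gamma)$. By strong continuity the same is true for each element of
$G$. So averaging $k$ over the Haar measure of $G$ changes it only on a null set.
Let $\hat U$ be the tangent of this average. Then $\hat U$ is a $G$-invariant,
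lower regular potential, and
$U_x(\sigma,\tilde\sigma)=\hat U_x(\pi\sigma,\pi\tilde\sigma)$ almost everywhere.
In particular $\hat U$ is recurrent, with the same $J$ and $K$.

\medskip\noindent\emph{The Gibbs measures.}
Let $\mu\in\G_\xi$, and let $\hat\mu$ be its image under $\pi$. On bounded sets
$\mu$ is absolutely continuous with respect to the Poisson process. So for
$\mu$-almost every configuration outside $\Lambda$ and Poisson-almost every
configuration inside, all pair energies for $U$ and $\hat U$ agree. It follows
that $\hat\mu$ is a tempered Gibbs measure for $\hat U$ satisfying
\eqref{ruelle}. It also follows that the Poisson density of $\mu$ on $\Lambda$ is
$\hat p_\Lambda\circ\pi$, where $\hat p_\Lambda$ is that of $\hat\mu$. If
$\hat\mu$ is $\varrho(g)$-invariant, then
$\hat p_\Lambda\circ\pi\circ g=\hat p_\Lambda\circ\pi$ almost everywhere. As $g$
preserves the Poisson process, $\mu$ is then $g$-invariant.

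\medskip\noindent\emph{The subgroup.}
Take $i$ from Theorem \ref{compact}(a). The compact Lie group $G_i$ has finitely
many components. Let $\Gamma_0$ be the preimage in $\Gamma$ of its identity
component. This is an open normal subgroup of finite index.

Let $g\in\Gamma_0$. The image of $\varrho(g)$ in $G_i$ lies on a one-parameter
subgroup. The surjections $G_{i'+1}\to G_{i'}$ are surjective on the Lie
algebras. So this subgroup lifts successively to all $G_{i'}$ with $i'>i$, and
hence to a one-parameter subgroup $(\tau_t)$ of $G$. Thus
$\varrho(g)\in\tau_tG^{(i)}$ for some $t$. By both parts of Theorem
\ref{compact}, $\varrho(g)$ fixes every $\hat\mu$. Hence $g$ fixes every $\mu$.
\qed

\section{Proof of Theorem \ref{sharp}}

(a) Let $S:=G/H$ with the uniform measure, and let
$U_x(\sigma,\tilde\sigma):=1_{\{|x|\le1,\ \sigma\ne\tilde\sigma\}}$. This is a
continuum Potts model. By \cite{GH}, for large $z$ it has a tempered Gibbs
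measure in which particles of type $H$ have a higher density than those of any
other type. No $g\notin H$ preserves this measure.

\medskip
(b) The potential is superstable and lower regular. For recurrent $J$ it
satisfies (R2), so Theorem \ref{main} applies. Let $J$ be transient. We compare
with a lattice model by means of Wells' inequality \cite{W}, following the
treatment of diluted rotators in \cite{DG}. For a similar use of this inequality
in the continuum see \cite{DKK}.

\medskip\noindent\emph{A lattice model.}
Write $J(t)$ for the value of $J$ at $\|x\|=t$, and define for $r\in\Z^2$
\[
J_0(r):=\sum_{i\ge0}\big(J(2^i)-J(2^{i+1})\big)\,e^{-2^{-i}(|r_1|+|r_2|)}.
\]
For $r\ne0$ the terms with $2^i\ge\|r\|$ sum to a number between $e^{-2}J(2r)$
and $J(r)$. The other terms sum to at most $CJ(r)$, since for them
$J(2^i)\le C(2^{-i}\|r\|)^\gamma J(r)$ with some fixed $\gamma$. So $J_0(r-r')$
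and $J(x-x')$ are comparable whenever $x$ and $x'$ lie in the cells at $r$ and
$r'$. For $x$ in the cell at $r$ we have
$1-\cos p\cdot x\le2(1-\cos p\cdot r)+C|p|^2$. Hence
$\omega(p)\le C\sum_rJ_0(r)(1-\cos p\cdot r)$ for $|p|\le1$, and the random walk
with steps $J_0$ is transient.

As a positive mixture of the functions $e^{-t(|r_1|+|r_2|)}$, the coupling $J_0$
is reflection positive. For a reflection positive transient coupling, the plane
rotator model with couplings $\beta_0J_0$ has, for large $\beta_0$, a Gibbs
measure with $m_*:=\langle\cos\theta_0\rangle>0$ (\cite{FILS}; see also
\cite[section 3]{B}). By \cite{MMP} the boundary condition $\theta\equiv0$
maximises $\langle\cos\theta_0\rangle$. So it gives at least $m_*$ in every box.

\medskip\noindent\emph{Dilution.}
Fix a box and let $n_r\in\{0,1\}$ inside it. Outside it put $n_r=1$ and
$\theta_r=0$. Let $Z_n$ and $\langle\cdot\rangle_n$ refer to the rotator model
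with couplings $4\beta_0n_rn_{r'}J_0(r-r')$. By Ginibre's inequality \cite{Gi},
$M(n):=n_0\langle\cos\theta_0\rangle_n$ is increasing in $n$. Wells' inequality
states that the average of $M(n)$ with weights proportional to $Z_n$ is at least
the value obtained by setting all $n_r$ in the box equal to $\frac12$. (In
Ginibre's duplication of variables the only additional factors are
$\sum_{n=0,1}(n+\frac12)^k(n-\frac12)^l\ge0$.) By Ginibre's inequality this value
is at least $m_*/2$. Under these weights the conditional probability of $n_r=1$,
given the other $n_{r'}$, is at most
$p_*:=(1+e^{-4\beta_0\sum J_0})^{-1}$. So $M$ has mean at least $m_*/2$ also under
the Bernoulli measure of density $p_*$.

\medskip\noindent\emph{The point process.}
Choose $\beta$ such that $\beta J(x-x')\ge4\beta_0J_0(r-r')$ for $x,x'$ in
different cells $r,r'$. Consider the Gibbs distribution in $\Lambda_L$ whose
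boundary condition has a particle of spin $0$ at the centre of every outer cell.
Let $n_r$ indicate whether the cell at $r$ is occupied.

Because of the hard core, a single particle in the central square of side
$\frac12$ of an otherwise empty cell has energy at most $C\beta$. So, given the
rest of the configuration, a cell is empty with probability at most
$(1+\frac z4e^{-C\beta})^{-1}$. For large $z$ the field $n$ therefore dominates
the Bernoulli measure of density $p_*$. Given the positions, keep one particle in
each occupied cell and apply Ginibre's inequality. This shows that
$\sum_{x\in X\cap[0,1[^2}\cos\sigma_x$ has conditional mean at least $M(n)$. So
its mean is at least $m_*/2$ for every $L$.

The local Poisson densities of these distributions are bounded uniformly in $L$.
Hence a subsequence converges on all bounded measurable local functions. On hard
core configurations the conditional Gibbs densities are uniform limits of local
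functions, so the limit is a tempered Gibbs measure. Under it
$\sum_{x\in X\cap[0,1[^2}e^{i\sigma_x}$ has a nonzero mean. Hence no nontrivial
rotation preserves it. \qed

\begin{thebibliography}{99}\small
\bibitem{vdB} J.~van den Berg, A uniqueness condition for Gibbs measures, with
application to the 2-dimensional Ising antiferromagnet, Commun. Math. Phys. 152
(1993).
\bibitem{B} M.~Biskup, Reflection positivity and phase transitions in lattice
spin models, in: Lecture Notes in Math. 1970, Springer, 2009.
\bibitem{BPK} C.~A.~Bonato, J.~F.~Perez, A.~Klein, The Mermin-Wagner phenomenon
and cluster properties of one- and two-dimensional systems, J. Stat. Phys. 29
(1982).
\bibitem{DKK} A.~Daletskii, Yu.~Kondratiev, Yu.~Kozitsky, Phase transitions in
continuum ferromagnets with unbounded spins, arXiv:1503.07010.
\bibitem{DG} P.~Dario, C.~Garban, Phase transitions for the XY model in
non-uniformly elliptic and Poisson-Voronoi environments, arXiv:2311.16546.
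\bibitem{DS} R.~L.~Dobrushin, S.~B.~Shlosman, Absence of breakdown of continuous
symmetry in two-dimensional models of statistical physics, Commun. Math. Phys.
42 (1975).
\bibitem{EM} A.~El Alaoui, A.~Montanari, An information-theoretic view of
stochastic localization, IEEE Trans. Inform. Theory 68 (2022).
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb, B.~Simon, Phase transitions
and reflection positivity I, Commun. Math. Phys. 62 (1978).
\bibitem{FP} J.~Fr\"ohlich, C.-E.~Pfister, On the absence of spontaneous symmetry
breaking and of crystalline ordering in two-dimensional systems, Commun. Math.
Phys. 81 (1981).
\bibitem{G99} H.-O.~Georgii, Translation invariance and continuous symmetries in
two-dimensional continuum systems, in: Mathematical Results in Statistical
Mechanics, World Scientific, 1999.
\bibitem{GH} H.-O.~Georgii, O.~H\"aggstr\"om, Phase transition in continuum Potts
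models, Commun. Math. Phys. 181 (1996).
\bibitem{Gi} J.~Ginibre, General formulation of Griffiths' inequalities, Commun.
Math. Phys. 16 (1970).
\bibitem{ISV} D.~Ioffe, S.~Shlosman, Y.~Velenik, 2D models of statistical physics
with continuous symmetry: the case of singular interactions, Commun. Math. Phys.
226 (2002).
\bibitem{LS} L.~Lov\'asz, B.~Szegedy, The automorphism group of a graphon,
arXiv:1406.4958.
\bibitem{MW} N.~D.~Mermin, H.~Wagner, Absence of ferromagnetism or
antiferromagnetism in one- or two-dimensional isotropic Heisenberg models, Phys.
Rev. Lett. 17 (1966).
\bibitem{MMP} A.~Messager, S.~Miracle-Sol\'e, C.-E.~Pfister, Correlation
inequalities and uniqueness of the equilibrium state for the plane rotator
ferromagnetic model, Commun. Math. Phys. 58 (1978).
\bibitem{NZ} X.~X.~Nguyen, H.~Zessin, Integral and differential characterizations
of the Gibbs process, Math. Nachr. 88 (1979).
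\bibitem{P} C.-E.~Pfister, On the symmetry of the Gibbs states in two dimensional
lattice systems, Commun. Math. Phys. 79 (1981).
\bibitem{Ri05} T.~Richthammer, Two-dimensional Gibbsian point processes with
continuous spin-symmetries, arXiv:math/0407216.
\bibitem{Ri06} T.~Richthammer, Erhaltung stetiger Symmetrien bei Gibbsschen
Punktprozessen in zwei Dimensionen, Dissertation, LMU M\"unchen, 2006.
\bibitem{Ri09} T.~Richthammer, Translation-invariance of two-dimensional Gibbsian
systems of particles with internal degrees of freedom, arXiv:math/0603140.
\bibitem{Ru} D.~Ruelle, Superstable interactions in classical statistical
mechanics, Commun. Math. Phys. 18 (1970).
\bibitem{Sh} S.~Sheffield, Random surfaces, Ast\'erisque 304 (2005).
\bibitem{SW} R.~H.~Swendsen, J.-S.~Wang, Replica Monte Carlo simulation of
spin-glasses, Phys. Rev. Lett. 57 (1986).
\bibitem{VH} A.~M.~Vershik, U.~Hab\"ock, Compactness of the congruence group of
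measurable functions in several variables, J. Math. Sci. 141 (2007).
\bibitem{W} D.~R.~Wells, Some moment inequalities and a result on multivariable
unimodality, PhD thesis, Indiana University, 1977.
\end{thebibliography}

\end{document}
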